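# Multilinear singular integrals beyond the polydisc: rigidity of the product structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The estimates for Calderón commutators on the polydisc use the fact that the parameters act independently. We show that for monomial translations of the line this cannot be avoided. A multi-parameter multilinear Hilbert transform along a monomial map which satisfies one Hölder estimate in the Banach range is a product of one-parameter transforms. We also determine exactly which Newton polytopes admit a multilinear Marcinkiewicz theorem. Both results come from one obstruction: a bounded multilinear multiplier cannot jump across a relation among the sizes of three frequencies.

## 1. Introduction

In [Mu2], Muscalu answered a question of Coifman by extending the Calderón commutators and the Cauchy integral to the polydisc. His proof, like that of the bi-parameter paraproduct theorem [MPTT], tensorizes one-parameter decompositions. The linear theory needs no product structure. Nagel–Wainger [NW] and Ricci–Stein [RS] treated general multi-parameter dilations, such as the Zygmund dilations $(s,t,st)$. We ask which of these geometries carry a multilinear theory.

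Call $(p_1,\dots,p_d,p)$ a *Hölder tuple* if $0<p_j\le\infty$ and $1/p=\sum 1/p_j>0$. Let $\alpha_1,\dots,\alpha_d\in\mathbb Z_{\ge0}^k\setminus\{0\}$ and $c_1,\dots,c_d\in\mathbb R\setminus\{0\}$. For a box $B=\{t:\epsilon_i<|t_i|<R_i,\ i\le k\}$, put
$$
H_B(f_1,\dots,f_d)(x)=\int_B\prod_{j=1}^d f_j(x+c_jt^{\alpha_j})\,\frac{dt_1}{t_1}\cdots\frac{dt_k}{t_k},\qquad x\in\mathbb R. \tag{1}
$$
We call this family *bounded* if it is uniformly bounded from $L^{p_1}\times\dots\times L^{p_d}$ to $L^p$ for one Hölder tuple with $p\ge1$, along one increasing sequence of boxes exhausting $(\mathbb R\setminus\{0\})^k$.

**Theorem 1.1.** *Suppose that the family (1) is bounded and not identically zero. Then there is an invertible monomial change of variables $t\mapsto s$ under which every $t^{\alpha_j}$ becomes a power of a single $s_i$, and $\prod dt_i/t_i$ becomes a constant multiple of $\prod ds_i/s_i$. Thus, over boxes in $s$, the integral is a pointwise product of $k$ one-parameter multilinear Hilbert transforms.*

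For example, the truncations of
$$
\iint f(x+s)\,g(x+t)\,h(x+s^2t^2)\,\frac{ds}{s}\frac{dt}{t}
$$
are unbounded. Convolution with the same kernel is bounded on $L^p(\mathbb R^3)$ for $1<p<\infty$ [RS].

For multipliers we obtain a necessary and sufficient condition. Write $f(x)=\int\widehat f(\xi)e^{ix\cdot\xi}d\xi$ on $\mathbb R^n$, and
$$
T_m(f_1,\dots,f_d)(x)=\int m(\xi_1,\dots,\xi_d)\prod_j\widehat{f_j}(\xi_j)e^{ix\cdot\xi_j}\,d\xi .
$$
Let $A\subset\mathbb R^d$ be finite, with convex hull $\mathcal N$, and let
$$
Q(\xi)=\sum_{a\in A}q_a|\xi|^a,\qquad q_a>0,\qquad |\xi|^a=|\xi_1|^{a_1}\cdots|\xi_d|^{a_d}.
$$
For $b\in\mathcal N$, the symbol $|\xi|^b/Q$ satisfies the Marcinkiewicz conditions, so it is a linear $L^p$ multiplier for $1<p<\infty$. Call a vector *binary* if it has at most two nonzero coordinates.

**Theorem 1.2.** *The following are equivalent.*

1. *Every edge of $\mathcal N$ has a binary direction.*
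2. *For every $b\in\mathcal N$, the symbol $|\xi|^b/Q$ defines a bounded operator $L^{p_1}\times\dots\times L^{p_d}\to L^p$ for all Hölder tuples with $1<p_j<\infty$ and $p\ge1$.*
3. *For every vertex $b$ of $\mathcal N$, this operator is bounded into $L^{p,\infty}$ for some Hölder tuple.*

For homogeneous $Q$, the first condition says that all edges are parallel to vectors $e_i-e_j$, that is, $\mathcal N$ is a generalized permutohedron [P]. The transitions then occur only at $|\xi_i|\sim|\xi_j|$, as for flag paraproducts [Mu1]. In particular, the rational symbol
$$
\frac{\xi_1^2\xi_3^2}{\xi_1^2\xi_3^2+\xi_2^4} \tag{2}
$$
satisfies no Hölder estimate.

The obstruction applies to general symbols. Say that a function $M$ on $(0,\infty)^d$ *jumps across $v^\perp$* if there are an open set $U\subset\mathbb R^d$ meeting $v^\perp$ and constants $c_+\ne c_-$ such that
$$
\lim_{\lambda\to\infty}M(r_1e^{\lambda u_1},\dots,r_de^{\lambda u_d})=c_\pm\qquad(u\in U,\ \pm v\cdot u>0),
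$$
locally uniformly in $r\in(0,\infty)^d$.

**Theorem 1.3.** *Let $m$ be bounded and continuous on $(\mathbb R^n\setminus\{0\})^d$. Suppose that $\eta\mapsto m(\eta_1e_1,\dots,\eta_de_1)$ jumps across $v^\perp$ for a non-binary $v$. Then $T_m$ is not bounded into $L^{p,\infty}$ for any Hölder tuple.*

The closest earlier work is by Grafakos and Kalton [GK], who disproved the bilinear Marcinkiewicz theorem by passing to maximal martingale transforms; see also [CGHS]. We borrow their idea of letting a function of high frequency select the transform. Their symbols oscillate over many dyadic blocks, whereas (2) is a monotone function of one ratio. The counterexample of [MPTT] for the double bilinear Hilbert transform uses a modulation symmetry, which plays no role here. Our new ingredient is a binary search that extracts the 2-variation of a martingale from a single jump. The positive half of Theorem 1.2 is a modest extension of the flag theory [Mu1, GMS].

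We do not settle the boundedness of the one-parameter factors in Theorem 1.1. For distinct powers they are studied in [GLZ]. For equal powers they are the multilinear Hilbert transforms, which remain open for four or more inputs.

Section 2 introduces two model operators. Section 3 reduces the theorems above to statements about these models, which are proved in Sections 4 and 5. Section 6 treats polynomial surfaces and individual trilinear symbols.

## 2. Polyhedral model operators

Fix $\kappa_1,\dots,\kappa_d\in C^{n+2}(\mathbb R)$ supported in $[-1,1]$. Let $\Delta_uf_j$ have Fourier transform $\kappa_j(\log|\xi|-u)\widehat{f_j}(\xi)$. For a polyhedron $P\subset\mathbb R^d$, define
$$
\Pi_P(f_1,\dots,f_d)=\int_P\prod_j\Delta_{u_j}f_j\,du .
$$
Its symbol is $1_P*(\kappa_1\otimes\dots\otimes\kappa_d)$, evaluated at $(\log|\xi_j|)_j$. When proving upper bounds, we assume by density that $\widehat{f_j}\in C_c^\infty(\mathbb R^n\setminus\{0\})$.

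**Theorem 2.1.** *Let $P$ be an intersection of $E$ half-spaces with binary normals. Then $\Pi_P$ is bounded for every Hölder tuple with $1<p_j<\infty$ and $p\ge1$. The bound depends on $P$ only through $E$.*

The second model lives on a torus. Let $I\subset\mathbb R$ be finite, and let $\mathbb T^I$ have coordinates $(\theta_u)_{u\in I}$ and normalized measure. An *increment at $u$* is $e^{i\theta_u}$ times a function of the variables $\theta_{u'}$ with $u'<u$.

**Theorem 2.2.** *Let $v$ be non-binary, let $U$ be an open set meeting $v^\perp$, and let $K>0$. There are pairwise disjoint finite sets $I_1,\dots,I_d\subset\mathbb R$, with union $I$ and product contained in $U\setminus v^\perp$, and functions*
$$
F_j=\sum_{u\in I_j}F_{j,u}\quad\text{on }\mathbb T^I,\qquad |F_j|\le21,
$$
*with the following properties. Each $F_{j,u}$ is a trigonometric polynomial and an increment at $u$, and*
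$$
W=\sum_{\substack{u\in I_1\times\dots\times I_d\\ v\cdot u>0}}\ \prod_jF_{j,u_j}
$$
*satisfies $|W|\ge K$ on a set of measure at least $1/2$.*

## 3. Reduction to the model operators

### Transference

We combine de Leeuw's transference [dL] with the use of widely separated frequencies, as in Bourgain [B].

Let $R\in\mathbb R^I$ have rationally independent coordinates. For trigonometric polynomials $F_j$ of mean zero, set
$$
T_{m,R}(F)(\theta)=\sum_{\nu_1,\dots,\nu_d}m\big((\nu_1\cdot R)e_1,\dots,(\nu_d\cdot R)e_1\big)\prod_j\widehat{F_j}(\nu_j)e^{i\nu_j\cdot\theta}.
$$

**Lemma 3.1.** *Let $m$ be bounded and continuous on $(\mathbb R^n\setminus\{0\})^d$. If $T_m$ is bounded into $L^p$ for a Hölder tuple, then*
$$
\|T_{m,R}(F)\|_p\lesssim\|T_m\|\prod_j\|F_j\|_\infty,
$$
*uniformly in $I$ and $R$. The same holds with $L^{p,\infty}$ in place of $L^p$.*

*Proof.* Choose a Schwartz function $\phi$ with compactly supported Fourier transform and $|\phi|\ge1$ on $[0,1]^n$. Put $f_j(x)=\phi(\epsilon x)F_j(x_1R)$. Then $\prod\|f_j\|_{p_j}\lesssim\epsilon^{-n/p}\prod\|F_j\|_\infty$. By continuity of $m$,
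$$
T_m(f)(x)=\phi(\epsilon x)^d\,T_{m,R}(F)(x_1R)+o(1)
$$
uniformly in $x$ as $\epsilon\to0$. Restrict to $[0,1/\epsilon]^n$ and use the equidistribution of $x_1R$ in $\mathbb T^I$. ∎

### Proof of Theorem 1.3

Take the functions of Theorem 2.2. Let $R_u=r_ue^{\lambda u}$, with $r_u\in[1,2]$ chosen to make these numbers rationally independent. Every frequency $\nu$ of an increment at $u$ satisfies
$$
\nu\cdot R=e^{\lambda u}(r_u+o(1))\qquad(\lambda\to\infty). \tag{3}
$$
Hence $T_{m,R}(F)$ converges uniformly to
$$
c_-F_1\cdots F_d+(c_+-c_-)W. \tag{4}
$$
For large $K$, the weak $L^p$ norm of (4) is arbitrarily large. By Lemma 3.1, $T_m$ is unbounded. ∎

### Averaged symbols

To apply this argument to (1), we first average away the oscillation of the symbol. Let $n=1$. Let $\sigma_j$ be uniform random signs and $r_j$ exponential variables of mean one, all independent. For $J\subset\{1,\dots,d\}$, write $\sigma_J=\prod_{j\in J}\sigma_j$ and
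$$
m^J(\eta)=\mathbb E\big[\sigma_J\,m(\sigma_1r_1\eta_1,\dots,\sigma_dr_d\eta_d)\big].
$$

**Lemma 3.2.** *Let $m_N$ be bounded continuous symbols on $\mathbb R^d$. Suppose that the $T_{m_N}$ are uniformly bounded for a Hölder tuple with $p\ge1$. Then $\sup_N\|m_N\|_\infty<\infty$. If $m_N^J\to M$ pointwise on $(0,\infty)^d$, then $M$ does not jump across $v^\perp$ for any non-binary $v$.*

*Proof.* The first assertion follows from Lemma 3.1 with $F_j=e^{i\theta_j}$, and continuity.

Suppose that $M$ jumps, and take the functions of Theorem 2.2. For $u\in I_j$, put $R_u=\sigma_jr_ue^{\lambda u}$, with independent exponential variables $r_u$. These numbers are almost surely rationally independent. By Lemma 3.1 and Minkowski's inequality,
$$
\big\|\mathbb E[\sigma_JT_{m_N,R}(F)]\big\|_p\le C, \tag{5}
$$
with $C$ independent of $K,\lambda,N$.

Fix frequencies $\nu_j$ of $F_{j,u_j}$ and write $\nu_j\cdot R=\sigma_je^{\lambda u_j}r_j'$. For fixed signs, replacing each $r_{u_j}$ by $r_j'$ is a linear map of $\mathbb R^I$. As in (3), this map tends to the identity as $\lambda\to\infty$. Linear changes of variables act continuously on $L^1$, so the law of $(r_j')_j$ converges in total variation to that of independent exponential variables. Therefore
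$$
\mathbb E\big[\sigma_Jm_N(\nu_1\cdot R,\dots,\nu_d\cdot R)\big]=m_N^J(e^{\lambda u_1},\dots,e^{\lambda u_d})+o(1),
$$
uniformly in $N$. Choosing first $\lambda$ and then $N$ large makes the function in (5) arbitrarily close to (4). This is impossible for large $K$. ∎

### Proof of Theorem 1.1

Put $P_j(t)=c_jt^{\alpha_j}$. The symbol of $H_B$ is
$$
m_B(\xi)=\int_Be^{i\sum_j\xi_jP_j(t)}\,\frac{dt}{t_1\cdots t_k}.
$$
Let $C(y)=1/(1+y^2)$ and $S(y)=y/(1+y^2)$. Since $\int_0^\infty e^{iry}e^{-r}dr=C(y)+iS(y)$,
$$
m_B^J(\eta)=i^{|J|}\int_B\prod_{j\in J}S(\eta_jP_j(t))\prod_{j\notin J}C(\eta_jP_j(t))\,\frac{dt}{t_1\cdots t_k}. \tag{6}
$$

Call $J$ *odd* if every coordinate of $\sum_{j\in J}\alpha_j$ is odd. If no set is odd, expand each exponential in $m_B$ into a cosine and a sine. Every resulting integrand is odd in some $t_i$, so $H_B=0$.

Otherwise, let $J$ be a minimal odd set. The integrand in (6) then has constant sign. By Lemma 3.2, along the given boxes, (6) converges to a bounded function $M$, given by the integral over $\mathbb R^k$. Letting $\eta_j\to0$ for $j\notin J$, we obtain
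$$
\int_{(0,\infty)^k}\prod_{j\in J}|S(c_jt^{\alpha_j})|\,\frac{dt}{t_1\cdots t_k}<\infty.
$$
In logarithmic coordinates, this positive integrand is invariant under translations orthogonal to all $\alpha_j$, $j\in J$. These vectors must therefore span $\mathbb R^k$.

By minimality of $J$, they are also linearly independent modulo 2. Thus there are exactly $k$ of them, and their determinant is odd. Relabel so that $J=\{1,\dots,k\}$, and write $\alpha_j=\sum_{i\le k}\gamma_{ji}\alpha_i$ for $j>k$.

For $\eta,u\in\mathbb R^d$, let $\eta',u'$ denote the first $k$ coordinates. The substitution $y_i=|c_i|\eta_it^{\alpha_i}$ on the positive orthant gives
$$
M(\eta)=c\int_{(0,\infty)^k}\prod_{i\le k}\frac1{1+y_i^2}\prod_{j>k}C\big(c_j'\,\eta_j(\eta')^{-\gamma_j}y^{\gamma_j}\big)\,dy,
$$
with nonzero constants $c,c_j'$.

Suppose that some $\gamma_l$ has at least two nonzero entries. Define
$$
v\cdot u=u_l-\gamma_l\cdot u',\qquad U=\{u:u_j<\gamma_j\cdot u'\text{ for all }j>k,\ j\ne l\}.
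$$
By dominated convergence, $M$ jumps across $v^\perp$, with $c_+=0$ and $c_-=c(\pi/2)^k$. Since $v$ is not binary, this contradicts Lemma 3.2.

Thus every $\alpha_j$ is a positive rational multiple of one $\alpha_i$, $i\le k$. The denominator is odd, because $\alpha_i$ has an odd coordinate.

Now put $s_i=t^{\alpha_i}$. Since the determinant is odd, this is a diffeomorphism of $(\mathbb R\setminus\{0\})^k$. Since $J$ is odd, it preserves the sign of the product of the coordinates. It is linear in the logarithms of the absolute values, so it transforms the kernel as claimed. ∎

### Proof of Theorem 1.2

Clearly 2 implies 3. Suppose that $[a,a']$ is an edge and $v=a-a'$ is not binary. Let $U$ be the set where both $a\cdot u$ and $a'\cdot u$ exceed $a''\cdot u$ for every $a''\in A$ off this edge. It is open and meets $v^\perp$. The symbol $|\xi|^a/Q$ jumps there, with $c_+=1/q_a$ and $c_-=0$. By Theorem 1.3, 3 implies 1.

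For the remaining implication, let $\mathcal A$ be the algebra generated by
$$
M_b(u)=\frac{e^{b\cdot u}}{\sum_aq_ae^{a\cdot u}},\qquad b\in\mathcal N.
$$
It is closed under differentiation, because
$$
\partial_jM_b=M_b\Big(b_j-\sum_aa_jq_aM_a\Big). \tag{7}
$$
For a vertex $a$, let $E_a$ be the set of edge vectors issuing from $a$. The normal cones $N_a=\{u:e\cdot u\le0\text{ for all }e\in E_a\}$ tile $\mathbb R^d$ up to null sets.

**Lemma 3.3.** *Every $M\in\mathcal A$ can be written almost everywhere as*
$$
M=\sum_a\sum_{E\subset E_a}\int_{(-\infty,0]^E}G_{a,E}(s)\,1_{P(a,s)}\,ds,\qquad P(a,s)=N_a\cap\{e\cdot u\ge s_e,\ e\in E\}, \tag{8}
$$
*where $|G_{a,E}(s)|\lesssim e^{-\epsilon|s|}$ for some $\epsilon>0$. The constant $G_{a,\emptyset}$ is the limit of $M$ along rays in the interior of $N_a$.*

*Proof.* Every $b-a$, $b\in\mathcal N$, is a nonnegative combination of $E_a$. Divide numerators and denominators by $e^{a\cdot u}$. On $N_a$ this gives $M(u)=G((e\cdot u)_{e\in E_a})$, where $G(w)$ is a function of finitely many monomials $e^{\beta\cdot w}\in[0,1]$ with $\beta\ge0$, $\beta\ne0$. It is smooth in these monomials, since the denominator is at least $q_a$.

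Regard the $w_e\le0$ as independent variables. Then $G$ and its derivatives extend continuously to $[-\infty,0]^{E_a}$. Each term of the mixed derivative $\partial_EG$ contains a product of monomials whose exponent is positive in every coordinate of $E$. Hence $|\partial_EG(w)|\lesssim\prod_{e\in E}e^{\epsilon w_e}$.

Integrating from $-\infty$ in each variable gives (8), with $G_{a,E}(s)=\partial_EG(s,-\infty)$. ∎

Take $\chi\in C_c^\infty(-1,1)$ equal to one near zero, and let $\rho_1(t)=\chi(t)t_+^{n+3}/(n+3)!$. Then $\delta_0=\rho_0+\rho_1^{(n+4)}$ with $\rho_0\in C_c^\infty(-1,1)$. Consequently,
$$
M=\sum_{\omega\in\{0,1\}^d}\big(\partial^{(n+4)\omega}M\big)*(\rho_{\omega_1}\otimes\dots\otimes\rho_{\omega_d}). \tag{9}
$$
Apply Lemma 3.3 to each derivative in (9). This expresses the operator with symbol $M((\log|\xi_j|)_j)$ as an absolutely convergent superposition of operators $\Pi_{P(a,s)}$. Under condition 1, all their normals are binary, and Theorem 2.1 gives 2. ∎

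## 4. Proof of Theorem 2.1

We use two classical facts [G]. First, the square function $gf=(\int|\Delta_uf|^2du)^{1/2}$ is bounded on $L^q$ for $1<q<\infty$, and $|\Delta_uf|$ is controlled by the Hardy–Littlewood maximal function $\mathcal Mf$.

Second, suppose that finitely many $G_k\in L^2$ have spectra in $\{ae^k\le|\xi|\le be^k\}$. The Littlewood–Paley characterizations of $L^q$ and $H^1$ give
$$
\Big\|\sup_{t>0}\Big|\varphi_t*\sum_kG_k\Big|\Big\|_q\lesssim\Big\|\Big(\sum_k|G_k|^2\Big)^{1/2}\Big\|_q,\qquad 1\le q<\infty,
$$
for the $L^1$-normalized dilates $\varphi_t$ of a Schwartz function.

It follows that if $G(u)$ has spectrum in $\{ae^u\le|\xi|\le be^u\}$ and vanishes for large $|u|$, then
$$
\Big\|\sup_t\Big|\int_{-\infty}^tG(u)\,du\Big|\Big\|_q\lesssim\Big\|\Big(\int|G(u)|^2du\Big)^{1/2}\Big\|_q. \tag{10}
$$
Indeed, set $G_k=\int_k^{k+1}G$ and split the integers into residue classes with well separated annuli. Within one class, each partial sum is a convolution of the full sum with a dilate of a fixed $\varphi$. The last incomplete interval is handled by Cauchy–Schwarz.

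A *path* is a family $F(t)=\int_{-\infty}^tG(u)\,du$, where $G(u)$ is bounded in $L^2\cap L^\infty$, vanishes for large $|u|$, and has spectrum in $\{|\xi|\le Ce^u\}$. Put
$$
F^*=\sup_t|F(t)|,\qquad \mathcal SF=\Big(\int|G(u)|^2du\Big)^{1/2},\qquad [F]_q=\|F^*\|_q+\|\mathcal SF\|_q.
$$

**Lemma 4.1.** *Let $F_1,\dots,F_r$ be paths, $r\ge0$, and let $\ell_i(u)\in[-\infty,u]$ be measurable. Then*
$$
F(t)=\int_{-\infty}^t\Delta_uf\prod_iF_i(\ell_i(u))\,du
$$
*is a path. If $1<q_0<\infty$ and $1/q=\sum_{i=0}^r1/q_i\le1$, then $[F]_q\lesssim\|f\|_{q_0}\prod_i[F_i]_{q_i}$, uniformly in the $\ell_i$.*

*Proof.* The spectral condition is clear, and $\mathcal SF\le gf\prod F_i^*$.

Choose a large constant $h$ and replace each $\ell_i(u)$ by $\min(\ell_i(u),u-h)$. This changes the $i$th factor by at most $\int_{u-h}^u|G_i|$, whose $L^2(du)$ norm is at most $h\,\mathcal SF_i$. It therefore changes $F^*$ by at most
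$$
h\,gf\sum_i\mathcal SF_i\prod_{l\ne i}F_l^*.
$$
After the replacement, the integrand has spectrum in an annulus $|\xi|\sim e^u$. Now (10) and Hölder's inequality finish the proof. ∎

Split $P$ according to the order of the coordinates, so that we may assume $u_1\le\dots\le u_d$ on $P$. We prove by induction on $d$ the Hölder estimate for
$$
\int_P\prod_j\big(\Delta_{u_j}f_j\,B_j(u_j)\big)\,du.
$$
Here each $B_j(u)$ is a product of factors $F(\ell(u))$ as in Lemma 4.1, and each such path is measured by $[F]_q$. Empty products give the theorem.

Let $\widetilde F(t)=\int_{-\infty}^t\Delta_uf_1\,B_1(u)\,du$. This path is controlled by Lemma 4.1. If $d=1$, the integral is at most $2\widetilde F^*$.

If $d>1$, each constraint on $u_1$ bounds it by an affine function of at most one other coordinate. Split the projection of $P$ according to which lower bound is largest and which upper bound is smallest. Comparing two such bounds is a binary inequality. We thus obtain boundedly many polyhedra in $(u_2,\dots,u_d)$, each with boundedly many binary constraints.

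On each of them, integration in $u_1$ gives
$$
\widetilde F(\ell'(u_j))-\widetilde F(\ell(u_i))
$$
for some $i,j\ge2$, where $\ell=-\infty$ is allowed. Both endpoints are at most $u_2$. We may therefore replace $\ell(u)$ by $\min(\ell(u),u)$, and likewise for $\ell'$. Absorb the two terms into $B_j$ and $B_i$, respectively, and apply the induction hypothesis. ∎

## 5. Binary search and the proof of Theorem 2.2

### The frequencies

Since $v$ is not binary, we can choose $u^0\in U\cap v^\perp$ with distinct coordinates. Relabel so that $v_1v_2v_3\ne0$ and $u_1^0<u_2^0<u_3^0$. Replacing $v$ by $-v$ replaces $W$ by $\prod F_j-W$, so we may assume $v_2>0$.

Let $N$ be large. For $S\subset\{0,\dots,N\}$, put $\tau(S)=\sum_{j\in S}4^{-j}$. Let $I_1,I_2,I_3$ consist, respectively, of the points
$$
a_i=u_1^0+\frac{2\epsilon\,4^{-i}}{v_1}\quad(1\le i\le N),\qquad b_S=u_2^0+\frac{\epsilon\,\tau(S)}{v_2},\qquad c_S=u_3^0-\frac{\epsilon\,\tau(S)}{v_3}.
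$$
For $j>3$, let $I_j=\{u_j^0\}$. For small $\epsilon$ these sets are disjoint, $I_1<I_2<I_3$, and their product lies in $U$. At $u=(a_i,b_S,c_{S'},u_4^0,\dots)$,
$$
v\cdot u=\epsilon\big(2\cdot4^{-i}+\tau(S)-\tau(S')\big).
$$
This is never zero. Indeed, if $S$ and $S'$ first differ at $j$, then $|\tau(S')-\tau(S)|$ lies between $\frac23 4^{-j}$ and $\frac43 4^{-j}$. The same estimate shows that, when $S$ is an initial segment of $S'$ with next element $j$,
$$
v\cdot u>0\iff i\le j. \tag{11}
$$

### The first function

Consider the random walk $X_j=N^{-1/2}\sum_{i\le j}e^{i\theta_{a_i}}$, and fix a large $L$.

By Lévy's theorem [L], for almost every Brownian path the sums of squared increments over partitions of $[0,1]$ are unbounded. By continuity, there is a finite equally spaced grid on which some partition has sum greater than $2L^2$, with probability greater than $0.99$. By the central limit theorem, the same holds for $X$ for a suitable large $N$.

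Keep either the even or the odd intervals of this partition. Together with Kolmogorov's maximal inequality, this gives an event $\Omega$ of probability at least $0.98$, depending only on the $\theta_{a_i}$, on which $\max_j|X_j|\le10$ and there are indices
$$
0\le i_1<i_1'<i_2<i_2'<\dots<i_r'\le N
$$
such that
$$
\delta_s=X_{i_s'}-X_{i_s},\qquad D=\Big(\sum_s|\delta_s|^2\Big)^{1/2}\ge L.
$$
Choose these indices measurably, and put $w_s=\overline{\delta_s}/D$.

To define $F_1$, add the terms $N^{-1/2}e^{i\theta_{a_i}}$ in increasing order of $a_i$, and stop once the modulus exceeds 20. The terms of this stopped sum are increments, and $|F_1|\le21$. The sequence $a_i$ is monotone, so no stopping occurs on $\Omega$.

### The search

Set $F_2=F_3=0$ off $\Omega$. On $\Omega$, start with $S_0=\emptyset$ and define, for $1\le s\le r$,
$$
z_s=e^{i\theta_{b_{S_{s-1}}}},\qquad
j_s=\begin{cases}i_s',&\operatorname{Re}z_s>0,\\ i_s,&\operatorname{Re}z_s\le0,\end{cases}
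\qquad S_s=S_{s-1}\cup\{j_s\}.
$$
Each step inspects a new coordinate, chosen using the previous ones. Thus, conditionally on the $\theta_{a_i}$, the $z_s$ are independent and uniform on the circle.

Let $F_2$ be the sum $\sum_sw_sz_s$, stopped once its modulus exceeds 10. Then $|F_2|\le11$. Assign its $s$th term to the position $b_{S_{s-1}}$.

Whether the search reaches $S$, and whether the sum has stopped by then, depends only on the $\theta_{a_i}$ and on the $\theta_{b_{S'}}$ for proper initial segments $S'$ of $S$. Since $v_2>0$, these satisfy $b_{S'}<b_S$. Hence each $F_{2,b_S}$ is an increment at $b_S$.

Finally, put
$$
F_{3,c_S}=1_\Omega1_{\{S_r=S\}}e^{i\theta_{c_S}},\qquad F_j=e^{i\theta_{u_j^0}}\quad(j>3).
$$
These are increments, and $|F_j|\le1$ for $j\ge3$.

### The lower bound

Condition on the $\theta_{a_i}$ in $\Omega$. Since $\sum|w_s|^2=1$, Kolmogorov's inequality shows that $F_2$ is not stopped with probability at least $0.99$. In that case, (11) gives
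$$
|W|=\Big|\sum_sX_{j_s}w_sz_s\Big|.
$$
The terms of the sum on the right are independent, and their total variance is at most 100. Since $X_{j_s}=X_{i_s}+\delta_s1_{\{\operatorname{Re}z_s>0\}}$, the mean of the sum is
$$
\sum_s\delta_sw_s\,\mathbb E\big[z_s1_{\{\operatorname{Re}z_s>0\}}\big]=\frac D\pi.
$$
By Chebyshev's inequality, $|W|\ge L/\pi-100$ on a set of measure at least $0.98^2$.

It remains to obtain trigonometric polynomials. Convolve all functions with a product Fejér kernel on $\mathbb T^I$. This preserves increments and does not increase $\|F_j\|_\infty$. As the order of the kernel grows, every $F_{j,u}$ converges in $L^d$, so $W$ converges in $L^1$. Taking $L$ large proves the theorem. ∎

## 6. Generalizations

For the local linear double Hilbert transform along $(s,t,P(s,t))$, Carbery, Wainger and Wright [CWW] showed that boundedness holds exactly when each vertex of the Newton diagram has an even coordinate. The multilinear problem imposes a much stronger restriction.

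**Theorem 6.1.** *In (1), replace the monomials by $t_1,\dots,t_k,P_{k+1}(t),\dots,P_d(t)$, where the $P_j$ are nonzero real polynomials. If the family is bounded, then every vertex of the convex hull of the exponents of each $P_j$ lies on a coordinate axis.*

*Proof.* For $J=\{1,\dots,k\}$, the limit of (6) is
$$
M(\eta)=i^k\int_{\mathbb R^k}\prod_{i\le k}\frac1{1+y_i^2}\prod_{j>k}C\big(\eta_jP_j(y_1/\eta_1,\dots,y_k/\eta_k)\big)\,dy.
$$
Suppose that a vertex $\alpha$ of $P_l$ has at least two nonzero coordinates. Let $U$ consist of those $u$ for which $\alpha$ uniquely minimizes $\beta\cdot u'$ among the exponents of $P_l$, and $u_j<\beta\cdot u'$ for every exponent $\beta$ of every other $P_j$, $j>k$.

Put $v\cdot u=u_l-\alpha\cdot u'$. By dominated convergence, $M$ jumps across $v^\perp$, with $c_+=0$ and $c_-=(i\pi)^k$. This contradicts Lemma 3.2. ∎

For three functions, the obstruction in Theorem 1.3 is the only one even for an individual symbol.

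**Theorem 6.2.** *Let $d=3$ and $m=\sum_bh_b|\xi|^b/Q$, a finite sum over $b\in\mathcal N$. If $h_a/q_a=h_{a'}/q_{a'}$ for every non-binary edge $[a,a']$, then $T_m$ is bounded for all Hölder tuples with $1<p_j<\infty$ and $p\ge1$. Otherwise it is not of weak type for any Hölder tuple.*

*Proof.* The limit of the symbol inside $N_a$ is $h_a/q_a$, so the second assertion follows from Theorem 1.3.

For the first, use (8) and (9). By (7), the terms with $E=\emptyset$ vanish for the derivatives in (9). For the symbol itself, they add up to $\sum_a(h_a/q_a)1_{N_a}$. By hypothesis, this function changes only across planes with binary normals. It is therefore a finite combination of indicators covered by Theorem 2.1.

If $E\ne\emptyset$, choose $v\in E$. Then $P(a,s)$ lies in the slab $s_v\le v\cdot u\le0$, and $|s_v|G_{a,E}(s)$ is integrable. By slicing, it suffices to bound uniformly the integral of $\prod_j\Delta_{u_j}f_j$ over a convex polygon, with boundedly many sides, in a plane $v\cdot u=c$.

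We may assume $u_1\le u_2\le u_3$. If $v_1=v_2=0$, the bilinear case of Theorem 2.1 applies. Otherwise, fix a large $h$ and put $F_j^*=\sup_t|\int_{-\infty}^t\Delta_uf_j\,du|$.

The part where $u_2\le u_3-h$ has the form $\int\Delta_uf_3\,B(u)\,du$, with integrands of annular spectrum. Here $B(u)$ is an integral over a segment of fixed direction in the $(u_1,u_2)$-plane. Whether the segment is slanted or parallel to an axis,
$$
|B(u)|\lesssim gf_1\,gf_2+F_1^*\,\mathcal Mf_2+\mathcal Mf_1\,F_2^*.
$$
Thus (10) controls this part.

On the remaining part, $u_3-h<u_2\le u_3$. If $v_1\ne0$, parametrize by $(u_2,u_3)$ to get the bound $C\,\mathcal Mf_1\,gf_2\,gf_3$. If $v_1=0$, integrate first in $u_1$. The remaining line is either parallel to the diagonal or meets the strip in a segment of bounded length. This gives
$$
C\,F_1^*\,(gf_2\,gf_3+\mathcal Mf_2\,\mathcal Mf_3).
$$
Hölder's inequality completes the proof. ∎
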